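\documentclass[a4paper,oneside,10pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{cite}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\mt}{\widetilde{\mu}_n}
\newcommand{\mh}{\widehat{\mu}_n}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\renewenvironment{proof}{\noindent{\bf Proof.}}{\qed\medskip}

\begin{document}

\begin{center}
{\bf\Large Critical Fluctuations in a Self-Normalized\medskip

Nearest-Neighbour Ising Model of SOC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\bigskip

\begin{abstract}
\noindent We introduce an Ising model on $\Z^d$ whose temperature is a fixed function of a self-normalized sum. Its definition involves neither the critical point nor any critical exponent. We prove that it becomes critical in every dimension $d\geq2$. For $d=2$ and $d\geq5$, it settles inside the critical window and its magnetization $S_n$ has the critical order. In the plane we find the limit law of $S_n/n^{15/8}$. We also extend Forien's convergence theorem to all dimensions, with the optimal range of exponents in the plane.
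\end{abstract}

\section{Introduction}

The Curie-Weiss model of self-organized criticality (SOC) of Rapha\"el Cerf and Matthias Gorny~\cite{CG} is a mean-field system which chooses its own temperature. One starts from $n$ independent spins with a common symmetric law, with sum $S_n$ and sum of squares $T_n$, and one tilts their distribution by $\exp(S_n^2/2T_n)$. The evidence for criticality is a fluctuation theorem: $S_n/n^{3/4}$ converges in law, as in the critical Curie-Weiss model, although the exponent $3/4$ appears nowhere in the definition. Gorny and Varadhan~\cite{GV} proved this for every non-degenerate symmetric sub-Gaussian law, by working with the self-normalized sum $S_n/\sqrt{T_n}$.

The same programme for the nearest-neighbour Ising model was taken up by Forien~\cite{Forien}. Let $\La_n=\{1,\dots,n\}^d$, let $S_n$ be the sum of the spins in $\La_n$, and let $\mu^+_{n,\beta}$ be the Ising measure on $\La_n$ at inverse temperature $\beta$, with the spins of the inner boundary frozen to $+1$. For $a>0$, Forien's model is
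\[\mh(\s)=\frac{1}{\widehat Z_n}\,\mu^+_{n,1/\Theta_n(\s)}(\s),\qquad\Theta_n=\frac{S_n^2}{n^{2a}}.\]
He showed that $\Theta_n$ converges to the critical temperature $1/\beta_c$ when $d=2$ and $81/41<a<2$, and he left open the smaller exponents and the higher dimensions. In this model $|S_n|$ is forced to be of order $n^a$, so a critical exponent can only be obtained by putting it in by hand. Pruessner and Peters~\cite{PP} raised a similar objection against dynamical feedback mechanisms.

In this paper we show that self-normalization removes this difficulty. For $d\geq2$ and $\beta\in[0,+\infty]$, let $\mu_\beta$ be the plus state of the nearest-neighbour Ising model on $\Z^d$ with no external field. For $\s\in\{-1,1\}^{\La_n}$, we write $\mu_\beta(\s)$ for the probability of seeing $\s$ in $\La_n$. We cut the box into $n$ layers and we put
\[\forall i\in\{1,\dots,n\}\qquad X_n^i=\sum_{x\in\La_n,\ x_1=i}\s_x,\]
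\[S_n=X_n^1+\dots+X_n^n,\qquad T_n=(X_n^1)^2+\dots+(X_n^n)^2,\qquad R_n=\frac{S_n}{\sqrt{nT_n}}\in[-1,1],\]
with $R_n=0$ if $T_n=0$. Our model is the probability measure on $\{-1,1\}^{\La_n}$ given by
\[\mt(\s)=\frac1{Z_n}\,\mu_{\beta_n(\s)}(\s),\qquad\beta_n=-\kappa\ln|R_n|.\]
The reader may take $\kappa=1$. We allow any $\kappa>0$ to show that nothing has been tuned. An ordered configuration has $|R_n|$ close to $1$ and heats the system, while a disordered one has $R_n$ close to $0$ and cools it.

We define
\[(\alpha,\nu)=\left(\frac{15}8,1\right)\ \mbox{ if }d=2,\qquad(\alpha,\nu)=\left(\frac{d+2}2,\frac12\right)\ \mbox{ if }d\geq5.\]
These are critical exponents of the Ising model. The sum $S_n$ is of order $n^\alpha$ under $\mu_{\beta_c}$, and the correlation length is of order $n$ when $\beta_c-\beta$ is of order $n^{-1/\nu}$. Our main result says that $\mt$ finds the critical point and both exponents by itself.

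\begin{theo}\label{main}
Let $\kappa>0$ and suppose that $d=2$ or $d\geq5$. Under $\mt$, the sequence
\[\left(n^{1/\nu}(\beta_n-\beta_c),\ \frac{S_n}{n^\alpha}\right)\]
is tight, and each of its limit laws has a density on $\R^2$. If $d=2$, then
\[\left(n(\beta_n-\beta_c),\ \frac{S_n}{n^{15/8}}\right)\overset{\mathscr L}{\underset{n\to\infty}{\longrightarrow}}\frac1{\mathcal Z}\,s^2\,p_\la\big(s,e^{2\beta_c/\kappa}s^2\big)\,d\la\,ds,\]
where $0<\mathcal Z<+\infty$ and where, for $\la\neq0$, the function $p_\la$ is the continuous density of the limit law of $(S_n/n^{15/8},T_n/n^{11/4})$ under $\mu_{\beta_c+\la/n}$.
\end{theo}

Remark: the existence of $p_\la$ is part of the statement. For $d\geq5$, the limit laws have the same form and they are carried by $\{\la<0\}$, but we do not prove that there is only one. For $d=3,4$ we do not obtain the fluctuations. The next theorem holds in every dimension.

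\begin{theo}\label{alld}
Let $\kappa>0$ and $d\geq2$. Under $\mt$, $\beta_n$ converges in probability to $\beta_c$. Moreover, for any function $f$ of finitely many spins, the average of the translates of $f$ supported in $\La_n$ converges in probability to $\mu_{\beta_c}(f)$.
\end{theo}

Our last theorem deals with the two questions left open in~\cite{Forien}. Notice that $n^{d-1}$ is the order of the magnetization of the frozen boundary alone.

\begin{theo}\label{forien}
Let $d\geq2$ and $d-1<a<d$. For any $\eps>0$ there exists $c>0$ such that, for $n$ large enough,
\[\mh\big(|\Theta_n-1/\beta_c|\geq\eps\big)\leq\exp\big(-c\,n^{\min(2a-d,\,d-1)}\big).\]
If $d=2$, then $\Theta_n$ converges in probability to $1/\beta_c$ if and only if $1<a<2$.
\end{theo}

We prove theorem~\ref{main} in section~\ref{P1}. The key step is a local limit theorem for the pair $(S_n,T_n)$, valid throughout the critical window. We bound its characteristic function by conditioning outside many disjoint cubes. This idea goes back to Dobrushin and Tirozzi~\cite{DT}, and Camia, Garban and Newman~\cite{CGN} used mesoscopic squares to show that the critical planar magnetization has a smooth limiting density. We treat the quadratic term by Weyl's differencing. A level-crossing argument, in the spirit of Rice's formula, then shows that the limit does not vanish. Theorems~\ref{alld} and~\ref{forien} are proved in sections~\ref{P2} and~\ref{P3}. Let us also recall that dimensionless ratios are a classical numerical tool for locating critical points~\cite{Binder}, and that a self-tuning algorithm was proposed in~\cite{Machta}.

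\section{Proof of theorem~\ref{main}}\label{P1}

Unless stated otherwise, $c$ and $C$ are positive constants which depend only on $d$ and $\kappa$, and $C_k$ may also depend on $k$. On $\Z^d$ we use the supremum norm. We put
\[v=e^{-\beta_c/\kappa},\quad m(\beta)=\mu_\beta(\s_0),\quad G_\beta(x)=\mu_\beta(\s_0\s_x),\quad\chi(\beta)=\sum_xG_\beta(x),\quad S_A=\sum_{x\in A}\s_x.\]
We denote by $m(\beta,h)$ the magnetization in a uniform field $h$, and by $\mu^\tau_{Q,\beta}$ the Ising measure in a finite set $Q$ with boundary condition $\tau$. A variable $Y$ is sub-Gaussian with parameter $w$ if $\ln\E\,e^{h(Y-\E Y)}\leq wh^2/2$ for all $h\in\R$. The pair $(S_n,T_n)$, and hence $\beta_n$, takes at most $4n^{3d}$ values.

\subsection{Known results}

We use freely the inequalities of Griffiths, FKG, GHS, Lebowitz and Messager--Miracle-Sol\'e (see~\cite{FFS,GJ}), together with the following facts.\medskip

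\noindent{\bf (K1)} For any $\tau\in\{-1,1\}^{\Z^d}$ and $x,y\in Q$,
\[0\leq\Cov^+_{Q,\beta}(\s_x,\s_y)\leq\Cov^\tau_{Q,\beta}(\s_x,\s_y)\leq G_\beta(x-y).\]
The last bound remains true in an arbitrary external field, by corollary~1.3 of Ding, Song and Sun~\cite{DSS}. Hence $S_A$ is sub-Gaussian with parameter $\mu_\beta(S_A^2)$, under $\mu^\tau_{Q,\beta}$ and under $\mu_\beta$.

The middle bound comes from the method of Ellis and Monroe~\cite{EM}. Take independent copies $\s^1,\s^2$ with boundary condition $+$ and $\s^3,\s^4$ with boundary condition $\tau$. Set
\[2u^{\pm}=(\s^1+\s^2)\pm(\s^3+\s^4),\qquad2w^{\pm}=(\s^3-\s^4)\pm(\s^1-\s^2).\]
In these variables the couplings, the boundary fields and all the single-site moments are non-negative. Thus every monomial has a non-negative mean, and the difference of the two covariances is the mean of $w^+_xw^-_y+w^-_xw^+_y$.\medskip

\noindent{\bf (K2)} For $\beta<\beta_c$, $h\geq0$ and $\chi=\chi(\beta)$,
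\[\chi h-\chi^4h^3/3\leq m(\beta,h)\leq\chi h.\]
The upper bound is GHS. For the lower bound, the Lee-Yang theorem gives real numbers $a_j$ such that
\[|A|\,m(\beta,h)\geq\frac d{dh}\ln\mu_\beta(e^{hS_A})=\sum_j\frac{2h}{h^2+a_j^2}\geq c_2h+\frac{c_4h^3}6,\]
where $c_2,c_4$ are the cumulants of $S_A$. Aizenman's tree bound~\cite{Aiz} gives $|c_4|\leq2|A|\chi^4$, and $c_2/|A|\to\chi$ along large cubes.\medskip

\noindent{\bf (K3)} Let $d\geq3$ and $\beta\geq\beta_c/2$. We apply Gaussian domination~\cite{FSS} on tori with a positive field, which is then sent to $0$. It shows that $S_A$ is sub-Gaussian under $\mu_\beta$ with parameter $C\sum_{x,y\in A}(1+|x-y|)^{2-d}$. With the Messager--Miracle-Sol\'e inequalities, this gives
\[G_\beta(x)\leq m(\beta)^2+C(1+|x|)^{2-d}.\]
If moreover $\beta<\beta_c$, then $\widehat G_\beta(p)\leq C/|p|^2$ on $[-\pi,\pi]^d$.\medskip

\noindent{\bf (K4)} For $\beta<\beta_c$, the correlations and the influence of the boundary decay exponentially, $\chi$ is continuous, and $\chi(\beta)\geq c/(\beta_c-\beta)$. For $\beta>\beta_c$ we have $m(\beta)^2\geq c\min(1,\beta-\beta_c)$. See~\cite{Aiz,ABF}. At $\beta_c$ the Gibbs measure is unique~\cite{ADS}. If $d\geq5$ and $\beta<\beta_c$ then, by~\cite{Aiz} and~\cite{DP},
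\[\chi(\beta)\leq\frac C{\beta_c-\beta},\qquad G_\beta(x)\leq\frac{C\,e^{-c|x|\sqrt{\beta_c-\beta}}}{(1+|x|)^{d-2}}.\]
If $d\geq5$ and $Q=\{-r,\dots,r\}^d$, then $\mu^+_{Q,\beta_c}(\s_0)\leq C/r$, by~\cite{EGPS}.\medskip

\noindent{\bf (K5)} Let $d=2$. For $\beta>\beta_c$, we have $m(\beta)^8=1-\sinh(2\beta)^{-4}$, and $G_\beta-m(\beta)^2$ decays at an exponential rate at least $c(\beta-\beta_c)$. Near $\beta_c$ the correlation length is of order $|\beta-\beta_c|^{-1}$ (see~\cite{MW}). By~\cite{DHN,DM}, we have $\chi(\beta)\leq C(\beta_c-\beta)^{-7/4}$ for $\beta<\beta_c$. By the same papers, if $\beta_c/2\leq\beta\leq2\beta_c$ and $r\leq A/|\beta-\beta_c|$, then in the FK representation:
\begin{itemize}
\item a site is connected to distance $r$ with probability at most $Cr^{-1/8}$;
\item two sites within distance $r$ are connected with probability at least $cr^{-1/4}$;
\item an annulus of size $r$ and of fixed shape contains a dual open circuit with probability at least $c$.
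\end{itemize}
These bounds are uniform over the boundary conditions imposed at a distance of order $r$, and their constants depend on $A$.\medskip

\noindent{\bf (K6)} Suppose that $G_\beta-m(\beta)^2$ decays at an exponential rate at least $1/\xi$. If $f$ and $g$ depend on two coordinate half-spaces at distance $\ell$, then, under $\mu_\beta$,
\[|\Cov(f,g)|\leq e^{-\ell/\xi}\|f\|_2\|g\|_2.\]
Indeed, reflection positivity provides a self-adjoint transfer operator. By FKG, all covariances of local functions decay at rate at least $1/\xi$, so this operator has norm at most $e^{-1/\xi}$ on the orthogonal complement of the constants (see~\cite{GJ}).

\subsection{Estimates at a fixed temperature}

Some of the estimates below will be used again in section~\ref{P2}. The statements which involve $\alpha$, $L$ or $\G$ are made only for $d=2$ and $d\geq5$. We put $L(\beta_c)=+\infty$ and
\[L=L(\beta)=\begin{cases}(\beta_c-\beta)^{-\nu}&\mbox{if }\beta<\beta_c,\\ m(\beta)^{-1/(d-\alpha)}&\mbox{if }\beta>\beta_c,\end{cases}\qquad\qquad\G=1+\frac nL.\]
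Since $\beta_c<1$, we have $L\geq1$. By (K4) and (K5), for $\beta\leq2\beta_c$,
\begin{equation}\label{window}
|\beta-\beta_c|\leq CL^{-1/\nu},\qquad\mbox{and}\qquad\beta-\beta_c\leq CL^{-3}\ \mbox{ if }d\geq5.
\end{equation}
For $d=2$, the reverse of the first bound also holds. By (K3), (K4) and (K5), for every $\beta$,
\begin{equation}\label{twopoint}
G_\beta(x)\leq C\min(1+|x|,L)^{-2(d-\alpha)},\qquad\mbox{and}\qquad\chi(\beta)\leq CL^{2\alpha-d}\ \mbox{ if }\beta<\beta_c.
\end{equation}
We sum the first bound over a layer. Since $2(d-\alpha)<d-1$, (K1) gives, under $\mu_\beta$,
\begin{equation}\label{moments}
\forall k\geq1\qquad\|X_n^i\|_k\leq C\sqrt k\,\G^d\,n^{\alpha-1}.
\end{equation}

\begin{lem}\label{cube}
Let $\beta\leq2\beta_c$ and let $Q$ be a cube of side $r\leq L$. Let $U_1,\dots,U_r$ be the centered sums of the spins in the layers of $Q$. For any boundary condition $\tau$, under $\mu^\tau_{Q,\beta}$,
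\[\forall k\geq1\qquad\|U_i\|_k\leq C_k\,r^{\alpha-1},\qquad\Var(S_Q)\geq c\,r^{2\alpha}.\]
\end{lem}

\begin{proof}
The first bound is obtained in the same way as~\eqref{moments}. For the second, (K1) allows us to take $\tau=+$. We may also suppose that $r$ is large, since $\Var(S_Q)\geq\Var(\s_x)\geq c$.

If $d=2$, the variance is at least the mean number of pairs $(x,y)$ which lie in the same FK cluster and are not connected to the boundary. We ask for a dual circuit around the central square of side $r/2$, and we take $x,y$ in this square. Then (K5) gives the lower bound $cr^{4-1/4}$.

Let $d\geq5$ and let $x\in Q$ be at distance at least $r/4$ from the complement of $Q$. We claim that $\mu^+_{Q,\beta}(\s_x)\leq C_0/r$ for a constant $C_0$. For $\beta\leq\beta_c$ this follows from (K4). For $\beta>\beta_c$, by GHS and~\eqref{twopoint}, the derivative of this mean on $[\beta_c,\beta]$ is at most
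\[2d\sum_{y\in Q}G_\beta(x-y)\leq Cr^2,\]
while $\beta-\beta_c\leq Cr^{-3}$ by~\eqref{window}. This proves the claim.

Let $\eps>0$ be a small constant. By (K4), there exists $\beta'\leq\beta$ such that $\chi(\beta')=(\eps r)^2$. With $h=(\eps r)^{-3}$, (K2) gives
\[m(\beta,h)\geq m(\beta',h)\geq\frac2{3\eps r}\geq\frac{2C_0}r.\]
Hence adding the field $h$ to $\mu^+_{Q,\beta}$ increases the mean of $\s_x$ by at least $C_0/r$. This mean is concave in the field, so $h\Cov(\s_x,S_Q)\geq C_0/r$. Summing over $x$, we get $\Var(S_Q)\geq cr^{d+2}$.
\end{proof}

For an integer $1\leq r\leq n/2$, we put $K=\lfloor n/(r+1)\rfloor\geq n/4r$. We call \emph{$r$-grid} a regular array of $K^d$ pairwise non-adjacent cubes of side $r$ in $\La_n$. It is made of $K$ \emph{slabs}, each consisting of $K^{d-1}$ cubes which meet the same $r$ layers. Given the spins outside any family of these cubes, the cubes of the family are independent.

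\begin{lem}\label{small}
Let $\beta\leq2\beta_c$. In every dimension, $\mu_\beta(T_n\leq cn^d)\leq e^{-cn}$, and the same holds for the free measure in any box containing $\La_n$. Moreover, for $1\leq r\leq\min(L,n/2)$,
\[\mu_\beta\big(nT_n\leq c\,(n/r)^{d+1}r^{2\alpha}\big)\leq e^{-cn/r}.\]
\end{lem}

\begin{proof}
We condition outside the $r$-grid. Let $Y_j$ be the sum of the $X_n^i$ over the layers of the $j$-th slab, and let $w=K^{d-1}r^{2\alpha}$. The $Y_j$ are independent. By lemma~\ref{cube}, their variances are at least $cw$ and their centered fourth moments are at most $Cw^2$. Thus $\E Y_j^4\leq C(\E Y_j^2)^2$, and the Paley-Zygmund inequality gives $Y_j^2\geq cw$ with probability at least $c$. Outside an event of probability $e^{-cK}$, this happens for at least $cK$ indices. We conclude with the inequality $T_n\geq\sum_jY_j^2/r$.

The first statement is the case $r=1$. There the bounds of lemma~\ref{cube} are obvious in every dimension.
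\end{proof}

We will use twice the following remark. For $y\geq0$ and $0<w<1$,
\begin{equation}\label{angle}
R_n\leq w\quad\Longrightarrow\quad\sum_{i=1}^n(X_n^i-y)^2\geq T_n-2wy\sqrt{nT_n}+ny^2\geq(1-w^2)\,ny^2.
\end{equation}

\begin{lem}\label{tails}
Let $P_\beta=\mu_\beta(|R_n|\geq v)$ for $\beta\leq\beta_c$, and $P_\beta=\mu_\beta(R_n\leq v)$ for $\beta>\beta_c$. If $d\geq3$, then
\[P_\beta\leq Ce^{-cn/\chi(\beta)}\ \mbox{ for }\beta<\beta_c,\qquad P_\beta\leq2e^{-c\,m(\beta)^2n^{d-2}}\ \mbox{ for }\beta>\beta_c.\]
If $d=2$ or $d\geq5$, then $P_\beta\leq C_k\G^{-k}$ for all $\beta$ and all $k\geq1$.
\end{lem}

\begin{proof}
For the last statement we may suppose that $L\leq n/2$.

Let $\beta<\beta_c$. Then $S_n$ is centered and sub-Gaussian with parameter $n^d\chi(\beta)$, and $|R_n|\geq v$ implies $S_n^2\geq v^2nT_n$. The first part of lemma~\ref{small} gives $P_\beta\leq Ce^{-cn/\chi(\beta)}$. The second part with $r=\lfloor L\rfloor$, together with~\eqref{twopoint}, gives $P_\beta\leq Ce^{-cn/L}$.

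Let $\beta>\beta_c$. We put $y=m(\beta)n^{d-1}$ and $D=\sum_i(X_n^i-y)^2$. If $d\geq3$, each $X_n^i$ is sub-Gaussian with parameter $Cn^d$, by (K3). Jensen's inequality gives $\mu_\beta(\exp(cD/n^{d+1}))\leq2$, and the bound follows from~\eqref{angle}. For $d\geq5$, we notice that $m(\beta)^2n^{d-2}=(n/L)^{d-2}$.

If $d=2$, we cut a layer into consecutive segments of length $\lfloor L\rfloor$, the last one possibly shorter. By (K1) and~\eqref{twopoint}, their centered sums divided by $L^{7/8}$ have bounded moments of every order. By (K5) and (K6), the strong mixing coefficients of this sequence decay exponentially, uniformly in $\beta$. Rosenthal's inequality for mixing sequences (section~1.4 of~\cite{Doukhan}) bounds the $L^{2k}$ norm of a sum of $j$ such variables by $C_k\sqrt j$. Hence
\[\|X_n^i-y\|_{2k}\leq C_kL^{7/8}\sqrt{n/L}=C_k\,y\sqrt{L/n}.\]
Thus $\|D\|_k\leq C_k\,ny^2\,L/n$, and we conclude with~\eqref{angle} and Markov's inequality.
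\end{proof}

\begin{lem}\label{tilt}
Let $d\geq3$ and $0<w<1$. There exist $\eps,A>0$, depending only on $d$ and $w$, with the following property. Let $\beta\in[\beta_c/2,\beta_c[$ and $\ell\geq1$, both possibly depending on $n$, satisfy
\[\chi(\beta)^{3/2}=o(n^{d-1}),\qquad\sum_{|x|>\ell}G_\beta(x)\leq\eps\chi(\beta).\]
Then, for $n$ large enough,
\[\mu_\beta(R_n>w)\geq\frac14\exp\left(-\frac{2A\,(n+2\ell)^d}{n^{d-1}\sqrt{\chi(\beta)}}\right).\]
\end{lem}

\begin{proof}
We take $\eps=\sqrt{1-w^2}/4$ and we write $\chi=\chi(\beta)$. We define $h,y>0$ by
\[y=\chi hn^{d-1},\qquad y^2=An^{d-1}\sqrt\chi,\]
so that $\chi^3h^2\to0$. Let $\Delta$ be the set of the sites within distance $\ell$ of $\La_n$, and let $\mu'$ be the probability measure proportional to $e^{hS_\Delta}\mu_\beta$. By (K1) and (K2), for $x\in\La_n$ and $n$ large,
\[\chi h\geq\mu'(\s_x)\geq m(\beta,h)-h\sum_{x'\notin\Delta}G_\beta(x-x')\geq(1-2\eps)\chi h.\]
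By (K1) and (K3), the variance of $X_n^i$ under $\mu'$ is at most
\[n^{d-1}\sum_{x:\,x_1=0}G_\beta(x)\leq n^{d-1}\int_{-\pi}^\pi\min(\chi,C/p^2)\,dp\leq\frac{Cy^2}A.\]
For $A$ large we get $\mu'((X_n^i-y)^2)\leq(1-w^2)y^2/2$. Then~\eqref{angle} gives $\mu'(R_n>w)\geq1/2$. The relative entropy of $\mu'$ with respect to $\mu_\beta$ satisfies
\[H\leq h\,\mu'(S_\Delta)\leq|\Delta|\chi h^2=\frac{A|\Delta|}{n^{d-1}\sqrt\chi},\]
and the entropy inequality gives $\mu_\beta(R_n>w)\geq e^{-2H}/4$.
\end{proof}

\subsection{A local limit theorem}

Until the end of section~\ref{P1}, we suppose that $d=2$ or $d\geq5$. We put
\[z_n=\left(\frac{S_n}{n^\alpha},\frac{T_n}{n^{2\alpha-1}}\right),\qquad\varphi_{n,\beta}(\zeta)=\mu_\beta\big(e^{\mathrm i\,\zeta\cdot z_n}\big).\]
If $z_n=(s,t)$ with $t>0$, then $R_n=s/\sqrt t$. Let $y_i$ be the number of plus spins in the $i$-th layer. With $N_1=\sum_iy_i$ and $N_2=\sum_i\binom{y_i}2$, we have
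\[S_n=2N_1-n^d,\qquad T_n=8N_2+4(1-n^{d-1})N_1+n^{2d-1}.\]
Letting $(N_1,N_2)$ range over $\Z^2$, we obtain a translated lattice $\mathcal L_n$ which contains $z_n$. It consists of columns at distance $2n^{-\alpha}$ from each other, and each column is a progression of step $8n^{1-2\alpha}$. Its cells have area $\omega_n=16\,n^{1-3\alpha}$. The rectangle
\[\Pi_n=\left\{\zeta\in\R^2:\ |\zeta_1|\leq\frac\pi2n^\alpha,\ |\zeta_2|\leq\frac\pi8n^{2\alpha-1}\right\}\]
is a fundamental domain of the dual lattice. By Fourier inversion, for $z\in\mathcal L_n$,
\begin{equation}\label{inversion}
\mu_\beta(z_n=z)=\omega_n\,p_{n,\beta}(z),\qquad\mbox{where}\quad p_{n,\beta}(z)=\frac1{4\pi^2}\int_{\Pi_n}\varphi_{n,\beta}(\zeta)\,e^{-\mathrm i\,\zeta\cdot z}\,d\zeta.
\end{equation}

\begin{lem}\label{fourier}
For $\beta\leq2\beta_c$, $k\geq1$ and $\zeta\in\Pi_n$ with $|\zeta|\geq\G^{8d}$, we have
\[|\varphi_{n,\beta}(\zeta)|\leq C_k|\zeta|^{-k}.\]
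\end{lem}

\begin{proof}
Let $\eta\in\,]0,1/8[$ be a small constant. We may suppose that $|\zeta|$ is large.\smallskip

\noindent\emph{First case: $|\zeta_2|\geq|\zeta|^{1/2}$.} We put
\[r_0=n(\eta/|\zeta_2|)^{1/(2\alpha-1)},\qquad r=\max(1,\lfloor r_0\rfloor),\qquad\gamma=2\zeta_2\,n^{1-2\alpha}.\]
We have $r_0\leq n/\G$, so $r\leq L$. Since $\zeta\in\Pi_n$, the $r$-grid has $K\geq c|\zeta|^{1/(4d)}$ slabs. We select two cubes in each slab and we condition on all the other spins. Both $S_n$ and $T_n$ are sums over the layers. Therefore the conditional characteristic function is, up to a phase, a product of $K$ factors of the form
\[F=\E\big[f(U)\,g(V)\,e^{\mathrm i\gamma\,U\cdot V}\big],\qquad|f|=|g|=1.\]
Here $U,V\in\R^r$ are the independent vectors of the centered layer sums of the two cubes. Let $U',V'$ be independent copies of them. Two applications of the Cauchy-Schwarz inequality give
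\[|F|^4\leq\E\cos(\gamma W),\qquad W=(U-U')\cdot(V-V').\]
Let $(c_{ij})$ be the covariance matrix of the layer sums of a cube with plus boundary condition. By (K1) and lemma~\ref{cube},
\[\E W^2=4\sum_{i,j}\Cov(U_i,U_j)\Cov(V_i,V_j)\geq4\sum_{i,j}c_{ij}^2\geq\frac4{r^2}\Big(\sum_{i,j}c_{ij}\Big)^2\geq c\,r^{4\alpha-2},\]
and $\|W\|_4\leq Cr^{2\alpha-1}$. If $r_0\geq1$, then $c\eta\leq|\gamma|r^{2\alpha-1}\leq2\eta$, so that
\[\E\cos(\gamma W)\leq1-c\eta^2+C\eta^4.\]
If $r_0<1$, then $r=1$ and $2\eta\leq|\gamma|\leq\pi/4$. In this case $W\in\{0,\pm4\}$, and $W\neq0$ with probability at least $c$. Once $\eta$ is fixed small enough, we get $|F|\leq1-c$ in both situations. Hence $|\varphi_{n,\beta}(\zeta)|\leq e^{-cK}$.\smallskip

\noindent\emph{Second case: $|\zeta_2|<|\zeta|^{1/2}$.} Then $|\zeta_1|\geq|\zeta|/2$. We now put
\[r_0=n(\eta/|\zeta_1|)^{1/\alpha},\qquad r=\max(1,\lfloor r_0\rfloor),\qquad\gamma=\zeta_1n^{-\alpha}.\]
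Again $r\leq L$. Since $\zeta\in\Pi_n$, we have $(r/n)^\alpha\leq C/|\zeta|$, and thus $K\geq c|\zeta|^{1/\alpha}$. We select one cube in each slab and we condition on all the other spins. Let $b_i$ be the conditional mean of $X_n^i$. The factor associated with a slab is
\[F=\E\exp\Big(\mathrm i\gamma\sum_iU_i+\mathrm i\,\zeta_2\,n^{1-2\alpha}\sum_i(2b_iU_i+U_i^2)\Big),\]
where the sums run over its layers. Without the second sum, $|F|^2$ would be equal to $\E\cos(\gamma W)$ with $W=\sum_i(U_i-U_i')$. This is at most $1-c$, as before: we use lemma~\ref{cube} if $r_0\geq1$, and otherwise $W\in\{0,\pm2\}$ and $\eta\leq|\gamma|\leq\pi/2$.

We say that the slab is good if $\sum_i|b_i|\leq|\zeta|^{1/4}rn^{\alpha-1}$. For a good slab, lemma~\ref{cube} bounds the $L^1$ norm of the second term in the exponential by
\[C|\zeta|^{3/4}(r/n)^\alpha\leq C|\zeta|^{-1/4},\]
so that $|F|\leq1-c$ for $|\zeta|$ large. If fewer than $K/2$ slabs are good, then $|b_1|+\dots+|b_n|\geq|\zeta|^{1/4}n^\alpha/8$. By~\eqref{moments}, the $L^{8k}$ norm of this sum is at most $C_k|\zeta|^{1/8}n^\alpha$. Therefore
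\[|\varphi_{n,\beta}(\zeta)|\leq e^{-cK}+C_k|\zeta|^{-k},\]
which proves the lemma.
\end{proof}

As a consequence, for $\beta\leq2\beta_c$, the real function $p_{n,\beta}$ satisfies on $\R^2$
\begin{equation}\label{lip}
\|p_{n,\beta}\|_\infty+\|\nabla p_{n,\beta}\|_\infty\leq C_*\G^{24d}
\end{equation}
for some constant $C_*$.

\subsection{Passage to the limit}

The configurations with $S_n=0$ have weight zero under $\mt$. For $z=(s,t)\in\mathcal L_n$ with $0<s^2\leq t$, we put
\[\beta(z)=\frac\kappa2\ln\frac t{s^2},\qquad\la(z)=n^{1/\nu}(\beta(z)-\beta_c),\qquad\rho(z)=1+\frac n{L(\beta(z))}+|s|,\]
and $q_n(z)=p_{n,\beta(z)}(z)$. By~\eqref{inversion},
\begin{equation}\label{weight}
Z_n\,\mt(z_n=z)=\omega_n\,q_n(z).
\end{equation}

\begin{lem}\label{dom}
Let $\delta=1/(30d)$. The sum of the weights~\eqref{weight} over the points such that $\rho(z)>n^\delta$ is $O(n^{-3})$. For $n$ large, the other points satisfy $\beta(z)\leq2\beta_c$ and
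\[q_n(z)\leq C\,(1+|\la(z)|)^{-2}\,(1+|s|)^{-4}.\]
\end{lem}

\begin{proof}
We fix $z$, we write $\beta,\rho,q$ for $\beta(z),\rho(z),q_n(z)$, and we evaluate $\G$ at $\beta$. For $0\leq u\leq1$, let $B_u$ be the quarter disc made of the points $(s',t')$ within distance $u$ of $z$ such that
\[s'/s\geq1\ \mbox{ and }\ t'\leq t\quad\mbox{if }\beta\leq\beta_c,\qquad\quad s'\leq s\ \mbox{ and }\ t'\geq t\quad\mbox{if }\beta>\beta_c.\]
The event $\{z_n\in B_u\}$ implies $|R_n|\geq v$ in the first case and $R_n\leq v$ in the second. By lemma~\ref{tails}, its probability is at most $C_k\G^{-k}$. By~\eqref{moments}, it is also at most $C_k(\G^d/(1+|s|))^k$. Since $k$ is arbitrary in both bounds,
\begin{equation}\label{quarter}
\forall k\geq1\qquad\mu_\beta(z_n\in B_u)\leq C_k\,\rho^{-k}.
\end{equation}
The first claim follows, because $z\in B_u$ and at most $4n^{3d}$ points have a positive weight.

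Suppose now that $\rho\leq n^\delta$. Then $L\geq n^{1-\delta}$, so $\beta\leq2\beta_c$ for $n$ large. We take $u=q/(2C_*\G^{24d})$. By~\eqref{lip}, we have $u\leq1$ and $p_{n,\beta}\geq q/2$ on $B_u$.

If $u\geq1/n$, then $B_u$ contains at least $cu^2/\omega_n$ points of $\mathcal L_n$, since both steps of this lattice are $o(1/n)$. Thus~\eqref{inversion} and~\eqref{quarter} give $qu^2\leq C_k\rho^{-k}$ for all $k$, whence $q\leq C\rho^{-8}$. If $u<1/n$, then $q\leq C\rho^{24d}/n\leq C\rho^{-8}$ as well. Finally $\rho\geq1+|s|$, and $|\la(z)|\leq C\rho^2$ by~\eqref{window}.
\end{proof}

Let $\pi_n$ be the measure which gives the mass $n^{1/\nu}\omega_n$ to each point $(\la(z),s)$, for $z$ as above with $\beta(z)\leq2\beta_c$. On a column of $\mathcal L_n$ we have
\[t=s^2e^{2\beta/\kappa},\qquad\frac{dt}{d\la}=\frac2\kappa\,s^2e^{2\beta/\kappa}\,n^{-1/\nu},\]
and the step of $t$ is $8n^{1-2\alpha}=o(n^{-1/\nu})$. We count the points column by column. We find that $\pi_n$ gives a mass at most $C(1+s^2)$ to the unit square centered at $(\la,s)$, and that it converges vaguely to
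\[\frac2{\kappa v^2}\,s^2\,d\la\,ds.\]

We put $I=\R\setminus\{0\}$ if $d=2$ and $I=\,]-\infty,0[$ if $d\geq5$. For $\beta=\beta_c+\la n^{-1/\nu}$, the quantity $\G$ stays bounded when $\la$ is in a compact subset of $I$. The mixed moments of $z_n$ under $\mu_\beta$ are then bounded, by~\eqref{moments}. By the Griffiths inequalities, they are non-decreasing in $\la$.

Let us start from an arbitrary subsequence. By Helly's theorem, there is a further subsequence along which all these moments converge for every $\la\in I$. The limits are continuous outside a countable set $\mathcal N$, and by~\eqref{moments} they determine a law. Hence, if $\la_n\to\la\in I\setminus\mathcal N$, the law of $z_n$ at the inverse temperature $\beta_c+\la_nn^{-1/\nu}$ converges to a law which depends only on $\la$. By lemma~\ref{fourier} and dominated convergence, this law has a Lipschitz density $p_\la$, and
\[p_{n,\beta_c+\la_nn^{-1/\nu}}\underset{n\to+\infty}{\longrightarrow}p_\la\qquad\mbox{uniformly on }\R^2.\]
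In particular, $q_n$ tends to $p_\la(s,s^2/v^2)$ along any sequence of atoms of $\pi_n$ which converges to $(\la,s)$. By~\eqref{weight}, we obtain
\begin{equation}\label{limit}
n^{1/\nu}Z_n\,\mt\left(F\Big(n^{1/\nu}(\beta_n-\beta_c),\frac{S_n}{n^\alpha}\Big)\right)\longrightarrow\frac2{\kappa v^2}\int_I\int_\R F(\la,s)\,s^2p_\la\Big(s,\frac{s^2}{v^2}\Big)\,ds\,d\la
\end{equation}
for $F$ continuous with compact support in $I\times\R$.

Lemma~\ref{dom} and the properties of $\pi_n$ show that the complement of a large compact subset of $\R^2$, and a thin strip $\{|\la|\leq\eps\}$, carry an arbitrarily small mass in the limit. If $d\geq5$ and $\la(z)\geq\eps$, then $L=O(n^{2/3})$ by~\eqref{window}. Such points satisfy $\rho(z)>n^\delta$ for $n$ large, so they are negligible too. Therefore~\eqref{limit} holds for every bounded continuous $F$, and its right-hand side is finite.

\subsection{The limit does not vanish}

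We have to show that the right-hand side of~\eqref{limit} is positive for $F=1$. This is a consequence of the next lemma.

\begin{lem}
There is a non-empty open interval $I_0\subset I$ such that, for $\la\in I_0\setminus\mathcal N$, the function $p_\la$ is not identically zero on $\mathcal P=\{(s,s^2/v^2):s\geq0\}$.
\end{lem}

\begin{proof}
Here $\beta=\beta_c+\la n^{-1/\nu}$, and the constants may depend on $\la$. We first choose $I_0$ so that, for $\la\in I_0$ and $n$ large,
\[\mu_\beta(R_n>v)\geq c\qquad\mbox{and}\qquad\mu_\beta(S_n\leq0)\geq c.\]
If $d=2$, we take $\la$ positive and large. Lemma~\ref{tails} gives the first bound. By (K5), a dual circuit surrounds $\La_n$ with probability at least $c$, and $S_n$ is symmetric given this event. This gives the second bound. If $d\geq5$, we take $I_0=\,]-2,-1[$. The second bound holds by symmetry. By (K4), $\chi(\beta)$ is of order $n^2$ and lemma~\ref{tilt} applies with $\ell$ a large multiple of $n$. This gives the first bound.

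We now slide the box in the direction $e_1$. Let $M$ be a large constant, let $\eps>0$ be small and let $J=\lceil M/\eps\rceil$. For $0\leq j\leq J$, let $z^j=(s^j,t^j)$ be the vector $z_n$ computed in the box $\La_n+j\lfloor\eps n\rfloor e_1$. All these vectors have the same law. The correlation length is $O(n)$, so (K6) allows us to fix $M$ in such a way that, for $n$ large,
\[\mu_\beta\big(s^0>v\sqrt{t^0}\ \mbox{ and }\ s^J\leq0\big)\geq c_0,\]
where $c_0>0$ does not depend on $\eps$. On this event the polygonal line $z^0,\dots,z^J$ meets $\mathcal P$.

By~\eqref{moments}, we have $\|z^j\|_8\leq C$ and $\|z^{j+1}-z^j\|_8\leq C\eps$. Outside an event of probability $C\eps$, we thus have $|z^j|\leq\eps^{-1/4}$ and $|z^{j+1}-z^j|\leq\eps^{3/4}$ for all $j$. Hence, with probability at least $c_0-C\eps$, one of the $z^j$ belongs to the closed set
\[\mathcal P_\eps=\big\{z:\ |z|\leq\eps^{-1/4},\ \mathrm{dist}(z,\mathcal P)\leq\eps^{3/4}\big\},\]
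whose area is at most $C\eps^{1/2}$. Sending $n$ to infinity, we get
\[c_0-C\eps\leq(J+1)\int_{\mathcal P_\eps}p_\la(z)\,dz.\]
If the Lipschitz function $p_\la$ vanished on $\mathcal P$, it would be at most $C\eps^{3/4}$ on $\mathcal P_\eps$. The right-hand side would then be $O(\eps^{1/4})$, which is absurd for $\eps$ small.
\end{proof}

We may now divide~\eqref{limit} by the same relation for $F=1$. We have shown that every subsequence has a further subsequence along which the pair of theorem~\ref{main} converges to a law with a density. This proves the first statement of the theorem. It also proves that
\begin{equation}\label{Zn}
c\,n^{-1/\nu}\leq Z_n\leq C\,n^{-1/\nu}.
\end{equation}

\subsection{Uniqueness of the limit in the plane}

Let $d=2$, $\la\neq0$ and $\beta=\beta_c+\la/n$. It remains to check that $z_n$ converges in law under $\mu_\beta$ along the whole sequence. Lemma~\ref{fourier} then provides the continuous density $p_\la$, which no longer depends on a subsequence.

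Palmer and Tracy~\cite{PT} proved that the scaling limit of the correlations exists on both sides of $\beta_c$: for every $k$, the functions
\[(x_1,\dots,x_k)\longmapsto n^{k/8}\mu_\beta\big(\s_{\lceil nx_1\rceil}\cdots\s_{\lceil nx_k\rceil}\big)\]
converge almost everywhere. Newman's Gaussian inequality~\cite{Newman} bounds a correlation by a sum, over pairings, of products of two-point functions, with one factor $m(\beta)$ if $k$ is odd. By~\eqref{twopoint}, the convergence therefore holds locally in $L^1$.

Let us fix $K$ and split the layers into $K$ consecutive groups, with sizes $\ell_j\sim n/K$ and sums $Y_j$. The vector $(Y_1,\dots,Y_K)/n^{15/8}$ has convergent moments and sub-Gaussian tails, so it converges in law. Hence so does $(S_n/n^{15/8},T_{n,K}/n^{11/4})$, where
\[T_{n,K}=\sum_{j=1}^K\frac{Y_j^2}{\ell_j}\leq T_n.\]
For $j,u\geq0$, the Messager--Miracle-Sol\'e inequalities give $G_\beta(0,u)\geq G_\beta(j,u)\geq G_\beta(0,u+j)$. Thus, with a constant depending on $\la$,
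\[\mu_\beta\big((X_n^i-X_n^{i+j})^2\big)\leq4n\sum_{u=0}^{n-1}\big(G_\beta(0,u)-G_\beta(0,u+j)\big)\leq4n\sum_{u=0}^{j-1}G_\beta(0,u)\leq Cnj^{3/4}.\]
The difference $T_n-T_{n,K}$ is the sum of the squared deviations of the $X_n^i$ from the averages of their groups. Its mean is therefore at most $CK^{-3/4}n^{11/4}$. Letting $K$ go to infinity, we conclude that $z_n$ converges in law. Theorem~\ref{main} is proved.

\section{Proof of theorem~\ref{alld}}\label{P2}

For $d=2$, the convergence of $\beta_n$ follows from theorem~\ref{main}. Let $d\geq3$ and $\eps>0$. We sum the bounds of lemma~\ref{tails} over the values of $\beta_n$ and we get, for some $c(\eps)>0$,
\[Z_n\,\mt\big(|\beta_n-\beta_c|\geq\eps\big)\leq Cn^{3d}e^{-c(\eps)n}.\]
The convergence of $\beta_n$ is then a consequence of the following lemma.

\begin{lem}\label{subexp}
For $d\geq3$, we have $\liminf_{n\to\infty}n^{-1}\ln Z_n\geq0$.
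\end{lem}

\begin{proof}
We fix $\beta\in[\beta_c/2,\beta_c[$ and we put $u=e^{-\beta/\kappa}\leq\sqrt v$. Lemma~\ref{tilt}, with $w=\sqrt v$ and $\ell=n$, gives for $n$ large
\[\mu_\beta(R_n>u)\geq\frac14e^{-\theta n},\qquad\theta=\frac{2\cdot3^dA}{\sqrt{\chi(\beta)}}.\]
Notice that $\theta\to0$ as $\beta\to\beta_c$. We take $\beta$ so close to $\beta_c$ that $\theta$ is smaller than the constant $c$ of lemma~\ref{small}. From now on the constants may depend on $\beta$.

Let $\Delta$ be the set of the sites within distance $Mn$ of $\La_n$, and let $\mu^0_{\beta'}$ be the free measure in $\Delta$. By (K4) and monotone coupling, we can fix $M$ such that the restrictions of $\mu^0_{\beta'}$ and $\mu_{\beta'}$ to $\La_n$ are within $e^{-3\theta n}$ in total variation, for all $\beta'\leq(\beta+\beta_c)/2$ and $n$ large. Using also the symmetry, we have
\[e^{-\theta n}/8\leq\mu^0_\beta(R_n>u)\leq1/2.\]
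Theorem~1.1 of Bauerschmidt and Dagallier~\cite{BD} implies the Poincar\'e inequality
\[\Var(f)\leq C\sum_{x\in\Delta}\mu^0_\beta\big((f(\s)-f(\s^x))^2\big),\]
where $\s^x$ is $\s$ flipped at $x$ and $C$ does not depend on $\Delta$. We apply it to the indicator function of $\{R_n>u\}$. With probability at least $cn^{-d}e^{-\theta n}$, the flip of a single spin then makes $R_n$ cross the level $u$. By lemma~\ref{small}, we may require in addition that $T_n\geq cn^d$.

A flip moves the vector $(X_n^i)_i$ by $2$, so it changes $R_n$ by at most $4/\sqrt{T_n}$. On our event we thus have $|\beta_n-\beta|\leq Cn^{-d/2}$. Consequently there exists $\beta'$ such that
\[|\beta'-\beta|\leq Cn^{-d/2}\qquad\mbox{and}\qquad\mu^0_\beta(\beta_n=\beta')\geq cn^{-4d}e^{-\theta n}.\]
Let $\Xi$ be the free partition function in $\Delta$. By the Lebowitz inequality, $(\ln\Xi)''\leq Cn^d$ in a neighbourhood of $\beta$. The Cauchy-Schwarz inequality then gives
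\[\mu^0_\beta(\beta_n=\beta')^2\leq\mu^0_{\beta'}(\beta_n=\beta')\,\frac{\Xi(\beta')\,\Xi(2\beta-\beta')}{\Xi(\beta)^2}\leq C\,\mu^0_{\beta'}(\beta_n=\beta').\]
Hence
\[Z_n\geq\mu_{\beta'}(\beta_n=\beta')\geq cn^{-8d}e^{-2\theta n}-e^{-3\theta n}.\]
The lower limit in the lemma is at least $-2\theta$, and we let $\beta$ go to $\beta_c$.
\end{proof}

Finally let $d\geq2$, let $\overline f_n$ be the average considered in the theorem and let $\eps>0$. The Gibbs measure is unique at $\beta_c$. Hence, for $r$ large and for every $\tau$, the mean of $\overline f_r$ under $\mu^\tau_{\La_r,\beta_c}$ is within $\eps/2$ of $\mu_{\beta_c}(f)$. For such a fixed $r$, the same holds with $\eps$ instead of $\eps/2$ for all $\beta$ in a neighbourhood of $\beta_c$.

The translates of $f$ which are not supported in a cube of the $r$-grid form a proportion $O(1/r)+o(1)$ of all the translates. We condition outside the grid and we apply Hoeffding's inequality. For $r$ and then $n$ large enough, we get, uniformly over this neighbourhood,
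\[\mu_\beta\big(|\overline f_n-\mu_{\beta_c}(f)|\geq3\eps\big)\leq2e^{-c(f,\eps)n^d}.\]
We sum over the values of $\beta_n$ in the neighbourhood, and we use that $Z_n\geq e^{-n}$ for $n$ large, by~\eqref{Zn} or lemma~\ref{subexp}. Since $\beta_n\to\beta_c$ in probability, this completes the proof of theorem~\ref{alld}.

\section{Proof of theorem~\ref{forien}}\label{P3}

In this section the constants may depend on $a$ and $\eps$. We put $N=n^d$ and $J=n^{a-d/2}$. We have
\[\widehat Z_n=\sum_k\mu^+_{n,n^{2a}/k^2}(S_n=k),\]
where $k$ runs over the integers of $[-N,N]$ with the parity of $N$.

Let $\mathcal F$ be the $\s$-field generated by the spins of the odd sublattice. If $\beta$ and the external field are bounded then, given $\mathcal F$, the remaining free spins are independent and their means are bounded away from $\pm1$. The local limit theorem for Bernoulli variables, applied after an exponential tilt, gives
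\begin{equation}\label{bernoulli}
\frac c{\sqrt N}\,e^{-Cy^2/N}\leq\mathbb P(S_n=k\,|\,\mathcal F)\leq\frac C{\sqrt N},\qquad y=k-\E(S_n\,|\,\mathcal F),
\end{equation}
the lower bound being valid for $|y|\leq cN$.

Let $M(\beta,h)$ be the mean of $S_n$ when a field $h\geq0$ is added to $\mu^+_{n,\beta}$. The boundary acts as a bounded field on $O(n^{d-1})$ sites, so (K1) gives
\begin{equation}\label{mean}
\forall\beta<\beta_c\qquad M(\beta,h)\leq C\chi(\beta)\,(n^{d-1}+hN).
\end{equation}

\begin{lem}\label{lower}
If $d-1<a<d$, then $\widehat Z_n\geq e^{-CJ}$ for $n$ large enough.
\end{lem}

\begin{proof}
We take $h=N^{-1/2}$. We have $M(\beta_c/2,h)=o(n^a)$ by~\eqref{mean}, while $M(2\beta_c,h)\geq cN$. Hence there exists $\beta_0\in[\beta_c/2,2\beta_c]$ such that $M(\beta_0,h)=n^a/\sqrt{\beta_0}$. We choose an admissible $k$ within distance $1$ of this number, and we put
\[\beta=n^{2a}/k^2=\beta_0+O(n^{-a}).\]
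In the field $h$, the GHS inequality gives
\[\Var(S_n)\leq\frac Mh\qquad\mbox{and}\qquad0\leq\frac{\partial M}{\partial\beta}\leq2d\Var(S_n)\leq\frac{2dM}h.\]
Since $|\beta-\beta_0|/h=O(1/J)$, we get $M(\beta,h)=k+O(\sqrt N)$. With the parameters $(\beta,h)$ we thus have $\E(S_n-k)^2\leq CJN$.

With probability at least $1/2$, the variable $y$ in~\eqref{bernoulli} then satisfies $y^2\leq CJN=o(N^2)$. Since $J$ is a positive power of $n$, it follows that $\mathbb P(S_n=k)\geq e^{-CJ}$. It remains to remove the field:
\[\mu^+_{n,\beta}(S_n=k)=\mathbb P(S_n=k)\,e^{-hk}\,\mu^+_{n,\beta}(e^{hS_n})\geq e^{-CJ},\]
because $hk\leq CJ$ and the last expectation is at least $1$.
\end{proof}

Let $d-1<a<d$. We now bound the terms of $\widehat Z_n$ for which $\beta=n^{2a}/k^2$ is far from $\beta_c$. If $\beta\leq\beta_c-\eps$, then $|k|\geq n^a/\sqrt{\beta_c}$. Moreover $S_n$ has mean $O(n^{d-1})$ and it is sub-Gaussian with parameter $CN$. Thus
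\[\mu^+_{n,\beta}(S_n=k)\leq e^{-cJ^2}.\]

If $\beta\geq\beta_c+\eps$, then $|k|=o(N)$. For a fixed $\beta_1>\beta_c$, there exists $c_1>0$ such that, for $n$ large,
\[\mu^+_{n,\beta_1}\big(S_n\leq m(\beta_1)N/2\big)\leq\exp(-c_1n^{d-1}).\]
This is proved in~\cite{Ioffe} for $d=2$ and in~\cite{Pisztora,Bod1,Bod2} for $d\geq3$. We need a version which is uniform in $\beta$. The function $m$ is continuous on $]\beta_c,+\infty]$ (see~\cite{Bod2}). We can therefore cover $[\beta_c+\eps,+\infty]$ with finitely many intervals $[\beta_1,\beta_2]$ such that $m(\beta_2)\leq5m(\beta_1)/4$. On such an interval we put
\[\theta=\frac{c_1}{2n},\qquad E^\pm(\beta)=\mu^+_{n,\beta}(e^{\pm\theta S_n}).\]
The ratio $(E^+-E^-)/(E^++E^-)$ is the mean of an extra spin coupled with strength $\theta$ to all the sites. By the Griffiths inequalities, $E^-/E^+$ is therefore non-increasing in $\beta$, while $E^+$ is non-decreasing. Moreover
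\[E^-(\beta_1)\leq2e^{-\theta Nm(\beta_1)/2},\qquad E^+(\beta_1)\geq e^{\theta Nm(\beta_1)},\qquad E^+(\beta_2)\leq e^{\theta M(\beta_2,\theta)}.\]
Since $\theta\to0$, a comparison with large fixed boxes with plus boundary condition gives $M(\beta_2,\theta)\leq N(m(\beta_2)+o(1))$. Hence, uniformly over $\beta\in[\beta_1,\beta_2]$ and for $n$ large,
\[\mu^+_{n,\beta}(S_n=k)\leq e^{\theta|k|}E^-(\beta)\leq e^{\theta|k|}\,\frac{E^-(\beta_1)\,E^+(\beta_2)}{E^+(\beta_1)}\leq\exp(-cn^{d-1}).\]
There are $N+1$ values of $k$, and $J$ is negligible with respect to both $J^2=n^{2a-d}$ and $n^{d-1}$. Together with lemma~\ref{lower}, these bounds prove the first statement of the theorem.

Finally let $d=2$. If $a\geq2$, then $\Theta_n\leq1<1/\beta_c$. Suppose that $a\leq1$. For an admissible $k\in[2n,3n]$, we have $n^{2a}/k^2\leq1/4<\beta_c$. At this inverse temperature, (K1) and~\eqref{mean} give $\E(S_n-k)^2\leq CN$. By~\eqref{bernoulli}, each such $k$ contributes at least $c/n$ to $\widehat Z_n$, so that $\widehat Z_n\geq c$.

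On the other hand, for $\eps\leq1$, at most $C(\eps n+1)$ integers $k$ satisfy $|k^2/n^{2a}-1/\beta_c|\leq\eps$. By~\eqref{bernoulli}, each of them contributes at most $C/n$. Here the constants do not depend on $\eps$. Thus
\[\limsup_{n\to+\infty}\ \mh\big(|\Theta_n-1/\beta_c|\leq\eps\big)\leq C\eps,\]
and $\Theta_n$ does not converge to $1/\beta_c$. Theorem~\ref{forien} is proved.

\begin{thebibliography}{99}\small

\bibitem{Aiz} M.~Aizenman. Geometric analysis of $\varphi^4$ fields and Ising models. \emph{Comm. Math. Phys.} 86, 1982.

\bibitem{ABF} M.~Aizenman, D.~J.~Barsky and R.~Fern\'andez. The phase transition in a general class of Ising-type models is sharp. \emph{J. Stat. Phys.} 47, 1987.

\bibitem{ADS} M.~Aizenman, H.~Duminil-Copin and V.~Sidoravicius. Random currents and continuity of Ising model's spontaneous magnetization. \emph{Comm. Math. Phys.} 334, 2015.

\bibitem{BD} R.~Bauerschmidt and B.~Dagallier. Log-Sobolev inequality for near critical Ising models. \emph{Comm. Pure Appl. Math.} 77, 2024.

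\bibitem{Binder} K.~Binder. Finite size scaling analysis of Ising model block distribution functions. \emph{Z. Phys. B} 43, 1981.

\bibitem{Bod1} T.~Bodineau. Slab percolation for the Ising model. \emph{Probab. Theory Related Fields} 132, 2005.

\bibitem{Bod2} T.~Bodineau. Translation invariant Gibbs states for the Ising model. \emph{Probab. Theory Related Fields} 135, 2006.

\bibitem{CGN} F.~Camia, C.~Garban and C.~M.~Newman. Planar Ising magnetization field II. Properties of the critical and near-critical scaling limits. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52, 2016.

\bibitem{CG} R.~Cerf and M.~Gorny. A Curie-Weiss model of self-organized criticality. \emph{Ann. Probab.} 44, 2016.

\bibitem{DSS} J.~Ding, J.~Song and R.~Sun. A new correlation inequality for Ising models with external fields. \emph{Probab. Theory Related Fields} 186, 2023.

\bibitem{DT} R.~L.~Dobrushin and B.~Tirozzi. The central limit theorem and the problem of equivalence of ensembles. \emph{Comm. Math. Phys.} 54, 1977.

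\bibitem{Doukhan} P.~Doukhan. \emph{Mixing: Properties and Examples}. Springer, 1994.

\bibitem{DHN} H.~Duminil-Copin, C.~Hongler and P.~Nolin. Connection probabilities and RSW-type bounds for the two-dimensional FK Ising model. \emph{Comm. Pure Appl. Math.} 64, 2011.

\bibitem{DM} H.~Duminil-Copin and I.~Manolescu. Planar random-cluster model: scaling relations. \emph{Forum Math. Pi} 10, 2022.

\bibitem{DP} H.~Duminil-Copin and R.~Panis. New lower bounds for the (near) critical Ising and $\varphi^4$ models' two-point functions. \emph{Comm. Math. Phys.} 406, 2025.

\bibitem{EM} R.~S.~Ellis and J.~L.~Monroe. A simple proof of the GHS and further inequalities. \emph{Comm. Math. Phys.} 41, 1975.

\bibitem{EGPS} D.~van Engelenburg, C.~Garban, R.~Panis and F.~Severo. One-arm exponents of the high-dimensional Ising model. arXiv:2510.23423, 2025.

\bibitem{FFS} R.~Fern\'andez, J.~Fr\"ohlich and A.~D.~Sokal. \emph{Random Walks, Critical Phenomena, and Triviality in Quantum Field Theory}. Springer, 1992.

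\bibitem{Forien} N.~Forien. A planar Ising model of self-organized criticality. \emph{Probab. Theory Related Fields} 180, 2021.

\bibitem{FSS} J.~Fr\"ohlich, B.~Simon and T.~Spencer. Infrared bounds, phase transitions and continuous symmetry breaking. \emph{Comm. Math. Phys.} 50, 1976.

\bibitem{GJ} J.~Glimm and A.~Jaffe. \emph{Quantum Physics: A Functional Integral Point of View}. Springer, second edition, 1987.

\bibitem{GV} M.~Gorny and S.~R.~S.~Varadhan. Fluctuations of the self-normalized sum in the Curie-Weiss model of SOC. \emph{J. Stat. Phys.} 160, 2015.

\bibitem{Ioffe} D.~Ioffe. Exact large deviation bounds up to $T_c$ for the Ising model in two dimensions. \emph{Probab. Theory Related Fields} 102, 1995.

\bibitem{Machta} J.~Machta, Y.~S.~Choi, A.~Lucke, T.~Schweizer and L.~Chayes. Invaded cluster algorithm for equilibrium critical points. \emph{Phys. Rev. Lett.} 75, 1995.

\bibitem{MW} B.~M.~McCoy and T.~T.~Wu. \emph{The Two-Dimensional Ising Model}. Harvard University Press, 1973.

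\bibitem{Newman} C.~M.~Newman. Gaussian correlation inequalities for ferromagnets. \emph{Z. Wahrsch. Verw. Gebiete} 33, 1975.

\bibitem{PT} J.~Palmer and C.~Tracy. Two-dimensional Ising correlations: convergence of the scaling limit. \emph{Adv. in Appl. Math.} 2, 1981.

\bibitem{Pisztora} A.~Pisztora. Surface order large deviations for Ising, Potts and percolation models. \emph{Probab. Theory Related Fields} 104, 1996.

\bibitem{PP} G.~Pruessner and O.~Peters. Self-organized criticality and absorbing states: lessons from the Ising model. \emph{Phys. Rev. E} 73, 2006.

\end{thebibliography}

\end{document}
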